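\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\eqlaw}{\stackrel{\mathcal{L}}{=}}
\newcommand{\ex}[1]{\mathbf{E}\left\{#1\right\}}
\newcommand{\pr}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\ind}[1]{\mathbf{1}_{[#1]}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\Dbar}{\overline{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Depth properties of multiple-choice random binary search trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

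\begin{abstract}
We grow a binary search tree by drawing $k$ external nodes uniformly at random at each step and inserting at the shallowest one. For $k=1$ this is the random binary search tree, whose average depth and height are asymptotic to $2\log n$ and $4.311\ldots\log n$. We prove that two choices make the tree asymptotically as shallow as a binary tree can be. For every $k\ge2$, almost surely, the average depth is $\log_2 n+O(1)$, the depth profile converges to an explicit deterministic wave, and the height is $\log_2 n+\log_k\log n+O(1)$ and eventually takes one of two deterministic values. For a random number of choices, the threshold for optimal average depth is a mean of $1/\log 2$. We also determine the minimum depth, and the height when the choice is among $k$ uniform keys. This answers a question of Devroye, Fawzi and Fraiman.
\end{abstract}

\maketitle

\section{Introduction}

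A \emph{random binary search tree} (\textsc{rbst}) starts as a single external node, or \emph{leaf}. At each step a uniformly chosen leaf becomes an internal node with two new leaves as children. When the tree has $n$ leaves, their average depth is asymptotic to $2\log n$. After work of Pittel \cite{Pit84}, Devroye \cite{Dev86,Dev87} showed that the largest and smallest depths are asymptotic to $4.311\ldots\log n$ and $0.373\ldots\log n$. Reed \cite{Ree03} and Drmota \cite{Drm03} located the height up to a bounded error. In comparison, every binary tree with $n$ leaves has average depth at least $\log_2 n=1.442\ldots\log n$.

Azar, Broder, Karlin and Upfal \cite{ABKU99} showed that a choice between two random bins reduces the maximum load in a random allocation to order $\log\log n$. The same idea has been applied to recursive trees. Rules that use the arrival times of the candidate parents were analyzed by Mahmoud \cite{Mah10} and by Devroye, Fawzi and Fraiman \cite{DFF12}. For the rule that takes the candidate closest to the root, D'Souza, Krapivsky and Moore \cite{DKM07} predicted a traveling wave with a doubly exponential tail, and Devroye and Janson \cite{DJ11} determined the depths to first order. In these models, the depth of a node can be computed by exploring its candidate ancestors, which are chosen independently.

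Choice has also been studied for tries \cite{DLPS09}, for distributed hash tables \cite{KM05} and for interval splitting \cite{MP16}. There, the candidates are found by throwing uniform points into an interval, so large pieces are favored even before any choice is made.

At the end of \cite{DFF12}, the authors propose to give each new node of an \textsc{rbst} two choices, and they single out as the harder case the rule that prefers the parent closest to the root. We know of no earlier result on this problem. An insertion now destroys the position it uses, and the chance that a leaf is selected depends on the depths of all other leaves. The description by independent ancestors is therefore lost.

We solve the problem for any fixed number of choices. Let $K$ be a bounded random variable with values in $\{1,2,\dots\}$; the main case is a constant $K=k$. The tree $T_1$ is a single leaf. Given $T_n$, draw a fresh copy of $K$, draw that many leaves of $T_n$ independently and uniformly, and \emph{split} the shallowest, that is, give it two children. Ties go to the leaf drawn first. The result is $T_{n+1}$. We write $D_n$ for the depth of the leaf that is split, and $\Dbar_n$, $H_n$ and $M_n$ for the average, maximum and minimum depth of the $n$ leaves of $T_n$.

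The candidates could also be produced by independent uniform keys in $[0,1]$. For one choice this gives the same random tree, but for several choices it does not. We treat this second reading of the question as well.

\medskip
\noindent\textbf{Outline of the results.}
Our main results are that for $K=k\ge2$, almost surely,
\[
\Dbar_n=\log_2 n+O(1)\qquad\text{and}\qquad H_n=\log_2 n+\log_k\log n+O(1).
\]
Thus a second choice lowers the constants $2$ and $4.311\ldots$ to the same value $1/\log2$, the smallest that any binary tree can achieve.

In Section \ref{sec:depth}, we show that the depth of a random leaf is asymptotically distributed as $\floor{Y+\log_2 n}$ for an explicit random variable $Y$ (Theorem \ref{thm:depth}). This holds almost surely given the tree, with a polynomial rate and without a random shift. It is true whenever $\ex{K}>1/\log2$, while for $\ex{K}<1/\log2$ the average depth is not optimal even to first order. We also show that no other online rule does better. In Section \ref{sec:height}, we determine the height up to an error $o(1)$ inside an integer part (Theorem \ref{thm:height}). In Section \ref{sec:min}, we find the minimum depth (Theorem \ref{thm:min}), whose constant changes form between $k=2$ and $k=3$. In Section \ref{sec:keys}, we prove that with two uniform keys the height is asymptotic to $\log n/\log(3/2)$, and we give the constant for every $k$ (Theorem \ref{thm:keys}). The appendix collects the properties of the limiting wave.

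\medskip
\noindent\textbf{Notation.}
We write $\log$ for the natural logarithm and $\lg$ for $\log_2$. The depth of a node $v$ is $|v|$, and $\F_n$ is the history of the process up to $T_n$. The letter $C$ denotes a constant that may change from line to line. In almost sure statements, the constant in $O(\cdot)$ may be random. Set
\[
\kappa=\ex{K},\qquad g(s)=\ex{s^K},\qquad h(s)=1-g(1-s),\qquad f(\mu)=\kappa\left(1-2^{1-\mu}\right).
\]
For $d\in\Z$, let $F_n(d)$ be the fraction of leaves of $T_n$ with depth at least $d$, and let $G_n(d)=1-F_n(d)$. Then
\[
\pr{D_n\ge d\mid\F_n}=g(F_n(d)),\qquad \pr{D_n<d\mid\F_n}=h(G_n(d)).
\]
Leaves of equal depth are equally likely to be split. So, by the convexity of $g$, the conditional probability $p_n(v)$ that the leaf $v$ of $T_n$ is split satisfies
\begin{equation}\label{eq:p}
\frac{g'(F_n(|v|+1))}{n}\le p_n(v)\le\frac{\kappa}{n}.
\end{equation}
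Sums indexed by $v$ run over the leaves of $T_n$ unless stated otherwise. Kraft's equality $\sum_v2^{-|v|}=1$ implies that
\begin{equation}\label{eq:kraft}
G_n(d)\le 2^{d-1}/n.
\end{equation}

\section{The depth of a typical node}\label{sec:depth}

We first describe the limit. Suppose that $\kappa>1/\log2$. The function $f$ is strictly concave and bounded above, with $f(1)=0$ and $f'(1)=\kappa\log2>1$. Hence there is a unique $\lambda>1$ with
\begin{equation}\label{eq:lambda}
f(\lambda)=\lambda-1.
\end{equation}
For example, $\lambda=2$ when $K=2$. Let $U$ have density $2^t\log2$ on $[0,1]$. Let $W$ be a positive random variable of finite variance such that
\begin{equation}\label{eq:W}
W\eqlaw 2^{-\lambda U}(W_1+\dots+W_K),
\end{equation}
where the $W_i$ are copies of $W$ and all variables on the right are independent. Define
\begin{equation}\label{eq:phi}
\varphi(x)=\ex{e^{-2^{\lambda x}W}}\qquad\text{and}\qquad\Gamma(x)=1-\varphi(x).
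\end{equation}
Equation \eqref{eq:W} determines the law of $W$ up to a scale factor, which we fix by requiring
\begin{equation}\label{eq:norm}
\int_\R2^{-x}\Gamma(x)\,dx=1.
\end{equation}
Proposition \ref{prop:wave} in the appendix justifies these definitions. Finally, let $Y$ be a random variable with $\pr{Y>x}=\varphi(x)$.

\begin{theorem}\label{thm:depth}
\textup{(A)} If $\kappa>1/\log2$, then there is $c>0$ such that, almost surely,
\[
\sup_{d\in\Z}\big|F_n(d)-\varphi(d-\lg n)\big|=O(n^{-c})\qquad\text{and}\qquad
\Dbar_n=\ex{\floor{Y+\lg n}}+O(n^{-c}).
\]
Moreover, $\sup_{d\in\Z}\big|\pr{D_n\ge d}-g(\varphi(d-\lg n))\big|\to0$.

\textup{(B)} If $\kappa<1/\log2$, then $\liminf_{n\to\infty}\Dbar_n/\lg n>1$ almost surely.
\end{theorem}

\begin{remark}
In case (A), $\Dbar_n-\lg n$ is asymptotically a continuous periodic function of $\lg n$. If $K\in\{1,2\}$, the theorem says that it is enough to offer a second choice to a fraction of the nodes larger than $1/\log2-1=0.442\ldots$, and that no smaller fraction will do.
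\end{remark}

\noindent\textbf{Overview of the proof.}
Give each leaf $v$ the mass $2^{-|v|}$. A split moves this mass down one level, and the total mass stays equal to one. On the time scale $\log n$, the level $\lg n$ moves at speed $1/\log2$. Mass far above this level moves at speed about $\kappa$, so it catches up when $\kappa>1/\log2$. This explains the threshold. To prove convergence, we compare a cumulative form of the mass with its counterpart for the wave $\varphi$. The difference is updated by a convex combination of neighboring values, and we find a weight for which this update is a strict contraction, whatever the current tree is.

Conservation of an exponentially weighted mass also plays a key role for the Burgers--FKPP equation in the work of An, Henderson and Ryzhik \cite{AHR21}. Maillard and Paquette \cite{MP16} used a contraction in a different weighted norm for interval splitting.

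\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:drift}
Let $X_n$ and $\eta_n$ be non-negative, integrable and $\F_n$-measurable, and let $c,c'>0$. Suppose that $\ex{\eta_n}=O(n^{-1-c'})$ and that for all large $n$,
\[
\ex{X_{n+1}\mid\F_n}\le(1-c/n)X_n+\eta_n.
\]
Then for $0<b<\min(c,c')$, we have $X_n=O(n^{-b})$ almost surely and in mean.
\end{lemma}
\begin{proof}
For large $n$ we have $(n+1)^b(1-c/n)\le n^b$. Hence
\[
n^bX_n+\mathbf{E}\Big\{\sum_{i\ge n}(i+1)^b\eta_i\;\Big|\;\F_n\Big\}
\]
is a non-negative integrable supermartingale from some index on.
\end{proof}

The next lemma concerns the sums $S_n(\mu)=\sum_v2^{-\mu|v|}$. They play the role of the exponential potentials used for balanced allocations by Peres, Talwar and Wieder \cite{PTW15}.

\begin{lemma}\label{lem:S}
\textup{(i)} If $\mu<1$, then $S_n(\mu)=O(n^{-f(\mu)})$ almost surely. In particular,
\begin{equation}\label{eq:crude}
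H_n\le3\kappa\lg n+O(1)\quad\text{almost surely.}
\end{equation}
\textup{(ii)} If $\mu>1$ and $0<b<\min\{f(\mu),\mu-1\}$, then $S_n(\mu)=O(n^{-b})$ almost surely and in mean.
\end{lemma}
\begin{proof}
We have
\[
\ex{S_{n+1}(\mu)\mid\F_n}=S_n(\mu)-(1-2^{1-\mu})\sum_vp_n(v)2^{-\mu|v|}.
\]
If $\mu<1$, then $f(\mu)<0$, and \eqref{eq:p} shows that $S_n(\mu)/\prod_{i<n}(1-f(\mu)/i)$ is a non-negative supermartingale. This proves (i); for \eqref{eq:crude} take $\mu=-1$.

For (ii), choose $R>0$ so large that $c=(1-2^{1-\mu})g'(1-2^{-R})$ exceeds $b$. By \eqref{eq:p} and \eqref{eq:kraft}, each leaf with $|v|\le\lg n-R$ has $p_n(v)\ge g'(1-2^{-R})/n$. The other leaves contribute at most $2^{\mu R}n^{1-\mu}$ to $S_n(\mu)$. Thus
\[
\ex{S_{n+1}(\mu)\mid\F_n}\le(1-c/n)S_n(\mu)+Cn^{-\mu},
\]
and Lemma \ref{lem:drift} applies.
\end{proof}

\subsection{The contraction}\label{sec:contraction}
In this subsection, $\kappa>1/\log2$, and $x$ always stands for $d-\lg n$. For $d\in\Z$, define
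\[
u_n(d)=\sum_v\big(2^{-|v|}-2^{-d}\big)_+ .
\]
The integer $2^du_n(d)$ counts the positions of depth less than $d$ in the infinite binary tree that do not yet hold an internal node. Directly from the definition,
\begin{equation}\label{eq:un}
u_n(d)-u_n(d-1)=2^{-x}G_n(d)\qquad\text{and}\qquad u_{n+1}(d)=u_n(d)-2^{-d}\ind{D_n<d}.
\end{equation}
The counterpart of $u_n$ for the wave is
\begin{equation}\label{eq:udef}
u(x)=\log2\int_{-\infty}^x2^{-y}h(\Gamma(y))\,dy.
\end{equation}
By Proposition \ref{prop:wave},
\begin{equation}\label{eq:u}
u(x)-u(x-1)=2^{-x}\Gamma(x)\le C\min\big\{2^{-x},2^{(\lambda-1)x}\big\}.
\end{equation}
We study the difference
\[
Z_n(d)=u_n(d)-u(x).
\]
Both $u_n(d)$ and $u(x)$ lie in $[0,1]$ and are at least $1-2^{-x}$. Hence $|Z_n(d)|\le\min\{1,2^{-x}\}$. For $d\le0$, we have $|Z_n(d)|=u(x)\le C2^{(\lambda-1)x}$. Subtracting \eqref{eq:u} from \eqref{eq:un} gives
\begin{equation}\label{eq:GZ}
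G_n(d)-\Gamma(x)=2^x\big(Z_n(d)-Z_n(d-1)\big).
\end{equation}

Let $x'=d-\lg(n+1)$. The derivative of $s\mapsto u(d-\lg s)$ is $-2^{-d}h(\Gamma(d-\lg s))$. Since $0\le h'\le\kappa$ and $0\le\Gamma'\le\lambda\Gamma$, integrating over $[n,n+1]$ yields
\[
u(x')=u(x)-2^{-d}h(\Gamma(x))+e_n(d),\qquad\text{where}\quad0\le e_n(d)\le Cn^{-2}2^{-x}\Gamma(x).
\]
Next, $h(G_n(d))-h(\Gamma(x))=r_n(d)\big(G_n(d)-\Gamma(x)\big)$, where
\[
r_n(d)=\int_0^1g'\big(sF_n(d)+(1-s)\varphi(x)\big)\,ds\in[0,\kappa].
\]
Combining these identities with \eqref{eq:un} and \eqref{eq:GZ}, we obtain
\begin{equation}\label{eq:mean}
\ex{Z_{n+1}(d)\mid\F_n}=\Big(1-\frac{r_n(d)}n\Big)Z_n(d)+\frac{r_n(d)}nZ_n(d-1)-e_n(d).
\end{equation}

Fix $0<\theta<\min\{1/3,\lambda-1\}$. By the convexity of $2^\theta$ and the concavity of $f$,
\begin{equation}\label{eq:theta}
2^\theta-1<\theta<\kappa(1-2^{-\theta}).
\end{equation}
Let $V(x)=2^{\theta x}+2^{-\theta x}$. The following lemma is the heart of the proof.

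\begin{lemma}\label{lem:weight}
There are constants $\eps,c>0$ such that the weight $\rho=1+\eps V$ satisfies
\[
r_n(d+1)\rho(x+1)-r_n(d)\rho(x)-\frac{\rho'(x)}{\log2}\le-2c\rho(x)
\]
for all $n$, all $d$ and every possible value of $T_n$.
\end{lemma}
\begin{proof}
The left side equals $\eps B-\big(r_n(d)-r_n(d+1)\big)\rho(x+1)$, where
\[
B=2^{\theta x}\big(r_n(d)(2^\theta-1)-\theta\big)+2^{-\theta x}\big(\theta-r_n(d)(1-2^{-\theta})\big).
\]
We need three bounds on $r_n(d)$ that do not depend on the tree. First, by \eqref{eq:kraft}, for $x<0$,
\[
r_n(d)\ge g'\big(\min\{1-2^x,\varphi(x)\}\big),
\]
and this tends to $\kappa$ as $x\to-\infty$. Second, since $F_n(d)\le1$,
\[
r_n(d)\le\frac{1-g(\varphi(x))}{1-\varphi(x)}\le\frac1{\Gamma(x)},
\]
and this tends to $1$ as $x\to+\infty$. Together with \eqref{eq:theta}, these give $R,c_0>0$ such that $B\le-c_0V(x)$ for $|x|>R$. Also, $B\le C$ for $|x|\le R$.

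Third, $g'$ is increasing and convex, so $g'(y+t)-g'(y)\ge g'(t)-g'(0)$ for $y,t\ge0$. As $F_n(d)\ge F_n(d+1)$, it follows that
\[
r_n(d)-r_n(d+1)\ge\int_0^1\Big(g'\big(s(\varphi(x)-\varphi(x+1))\big)-g'(0)\Big)\,ds.
\]
The right side is continuous in $x$. It is positive because $\varphi$ is strictly decreasing and $\pr{K\ge2}>0$. Let $\delta>0$ be its minimum over $[-R,R]$.

The left side in the lemma is thus at most $\eps C-\delta$ for $|x|\le R$, and at most $-\eps c_0V(x)$ for $|x|>R$. Choose $\eps$ with $\eps C\le\delta/2$. Since $\rho$ is bounded on $[-R,R]$ and $\rho\le(1+\eps)V$ everywhere, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:Psi}
Let $\Psi_n=\sum_{d\in\Z}\rho(d-\lg n)Z_n(d)^2$. There is $b>0$ such that $\Psi_n=O(n^{-b})$ almost surely.
\end{lemma}
\begin{proof}
The bounds on $|Z_n(d)|$ show that each $\Psi_n$ is a bounded random variable. By \eqref{eq:un}, the conditional variance of $Z_{n+1}(d)$ is at most $4^{-d}h(G_n(d))\le\kappa4^{-d}G_n(d)$. For $n\ge\kappa$, the first two terms in \eqref{eq:mean} form a convex combination of numbers in $[-1,1]$, and $e_n(d)$ is bounded. Therefore
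\[
\ex{Z_{n+1}(d)^2\mid\F_n}\le\Big(1-\frac{r_n(d)}n\Big)Z_n(d)^2+\frac{r_n(d)}nZ_n(d-1)^2+Ce_n(d)+\kappa4^{-d}G_n(d).
\]
Multiply by $\rho(x')$ and sum over $d$. The coefficient of $Z_n(d)^2$ is
\begin{align*}
&\Big(1-\frac{r_n(d)}n\Big)\rho(x')+\frac{r_n(d+1)}n\rho(x'+1)\\
&\qquad=\rho(x)+\frac1n\Big(r_n(d+1)\rho(x+1)-r_n(d)\rho(x)-\frac{\rho'(x)}{\log2}\Big)+O\Big(\frac{\rho(x)}{n^2}\Big),
\end{align*}
with a deterministic error bound that is uniform in $d$. By Lemma \ref{lem:weight}, this is at most $(1-c/n)\rho(x)$ for large $n$.

It remains to bound the last two terms. By \eqref{eq:u} and the choice of $\theta$, we have $\sum_d\rho(x')e_n(d)\le Cn^{-2}$. For $d\ge0$ we have $\rho(x')\le Cn^\theta2^{\theta d}$, so
\[
\sum_d\rho(x')4^{-d}G_n(d)\le Cn^{\theta-1}\sum_v\sum_{d>|v|}2^{-(2-\theta)d}\le Cn^{-2/3}S_n(3/2).
\]
Since $f(3/2)>(1-2^{-1/2})/\log2>2/5$, Lemma \ref{lem:S} shows that the expected value of this term is $O(n^{-16/15})$. We conclude by Lemma \ref{lem:drift}.
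\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
(A) By \eqref{eq:GZ} and Lemma \ref{lem:Psi}, almost surely,
\[
|F_n(d)-\varphi(x)|\le2^{x+1}\Psi_n^{1/2}=O(n^{-b/4})
\]
uniformly over the $d$ with $x\le(b/4)\lg n$. Since $\varphi$ decays exponentially, both $\varphi(x)$ and $F_n(d)$ are bounded by a negative power of $n$ at the last such $d$. By monotonicity, the same bounds hold for all larger $d$. This proves the first claim. The claim about $D_n$ follows by bounded convergence, as $\pr{D_n\ge d}=\ex{g(F_n(d))}$.

By \eqref{eq:crude}, only $O(\log n)$ terms of $\Dbar_n=\sum_{d\ge1}F_n(d)$ are nonzero. Using the exponential tails of $Y$, and decreasing $c$ if needed, we get
\[
\Dbar_n=\sum_{d\ge1}\varphi(d-\lg n)+O(n^{-c})=\ex{\floor{Y+\lg n}}+O(n^{-c}).
\]

(B) Here $f'(1)<1$, so there is $\mu\in(0,1)$ with $f(\mu)>\mu-1$. By Jensen's inequality and Lemma \ref{lem:S}, $2^{-\mu\Dbar_n}\le S_n(\mu)/n=O(n^{-1-f(\mu)})$ almost surely. Hence $\liminf\Dbar_n/\lg n\ge(1+f(\mu))/\mu>1$.
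\end{proof}

\subsection{Other selection rules}
An \emph{online rule} splits one of the $K$ candidates, and may base its decision on the candidates, the whole past and extra randomness. The coupling below is adapted from \cite{ABKU99}. It shows that the threshold $1/\log2$, and the term $\log_k\log n$ in the height, cannot be improved by changing the rule.

\begin{proposition}
The trees $T_n'$ grown by any online rule can be coupled with the trees $T_n$ so that $\Dbar_n\le\Dbar_n'$, $H_n\le H_n'$ and $M_n\ge M_n'$ for all $n$.
\end{proposition}
\begin{proof}
At each step, rank the leaves of each tree by increasing depth, and draw candidates with the same ranks in both trees. The identities \eqref{eq:un} hold for any rule. We show by induction on $n$ that $u_n(d)\le u_n'(d)$ for all $d$. If this inequality is strict at $d$, the gap is at least $2^{-d}$, so it survives one step. If $u_n(d)=u_n'(d)$, then $G_n(d)\ge G_n'(d)$ by \eqref{eq:un}. In that case, if $D_n'<d$, some candidate has rank at most $nG_n'(d)\le nG_n(d)$, and so $D_n<d$ as well. This completes the induction.

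Thus, for every $d$, the tree $T_n$ has at least as many internal nodes of depth less than $d$ as $T_n'$ has. The inequalities for the height and the minimum depth follow. So does the one for the average, because $n\Dbar_n$ is $2(n-1)$ plus the total depth of the internal nodes.
\end{proof}

\section{The height of the tree}\label{sec:height}

In this section, $K=k\ge2$. The height is governed by the right tail of the wave. Let
\begin{equation}\label{eq:Q}
L(x)=-\log\varphi(x)\qquad\text{and}\qquad Q(x)=\lim_{j\to\infty}k^{-j}L(x+j),
\end{equation}
where $j$ runs through the integers. Proposition \ref{prop:Q} in the appendix shows that $Q$ is a continuous increasing bijection from $\R$ to $(0,\infty)$, that $Q(x+1)=kQ(x)$, that $L\le Q$, and that $L(x)/Q(x)\to1$ as $x\to\infty$. In particular, $\chi(s)=Q^{-1}(k^s)-s$ is continuous and has period one. Define
\[
y_n=\lg n+Q^{-1}(\log n)=\lg n+\log_k\log n+\chi(\log_k\log n).
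\]

\begin{theorem}\label{thm:height}
Let $K=k\ge2$. For every $\eps>0$, almost surely for all large $n$,
\[
\floor{y_n-\eps}\le H_n\le\floor{y_n+\eps}.
\]
\end{theorem}

\begin{remark}
When $n$ doubles, $y_n-\lg n$ changes by $o(1)$. So the set of $n$ for which $y_n$ is within $\eps$ of an integer has upper density $O(\eps)$. It follows that, almost surely, $H_n=\floor{y_n}$ for all $n$ outside a set of density zero.
\end{remark}

Both bounds are proved by a layered induction in the style of \cite{ABKU99}. We start it at a level $\lg n+R$, where Theorem \ref{thm:depth} gives the profile. The constant factors lost in the induction become negligible when $R$ is large. For $d\ge1$, set
\[
N_n(d)=nF_n(d),\qquad J_n(d)=\sum_{i<n}\ind{D_i\ge d},\qquad\Lambda_n(d)=\sum_{i<n}F_i(d)^k.
\]
The count $N_n(d)$ is non-decreasing in $n$. A split at depth at least $d$ increases $N_n(d+1)$ by one or two, and other splits leave it unchanged. Hence
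\begin{equation}\label{eq:NJ}
J_n(d)\le N_n(d+1)\le2J_n(d).
\end{equation}

\begin{lemma}\label{lem:comp}
Almost surely, for all large $d$ and all $n$,
\[
\tfrac12\Lambda_n(d)-2\log d\le J_n(d)\le2\Lambda_n(d)+2\log d,
\]
and $J_n(d)=0$ whenever $\Lambda_n(d)\le d^{-2}$.
\end{lemma}
\begin{proof}
A Bernoulli variable $\xi$ with mean $p$ satisfies $\ex{e^\xi}\le e^{2p}$ and $\ex{e^{-\xi}}\le e^{-p/2}$. So, for fixed $d$, both $e^{J_n(d)-2\Lambda_n(d)}$ and $e^{\Lambda_n(d)/2-J_n(d)}$ are supermartingales that start at $1$. Each of them ever exceeds $d^2$ with probability at most $d^{-2}$. Also, $\Lambda_{i+1}(d)$ is $\F_i$-measurable, so the expected number of $i$ with $D_i\ge d$ and $\Lambda_{i+1}(d)\le d^{-2}$ equals
\[
\mathbf{E}\Big\{\sum_iF_i(d)^k\,\ind{\Lambda_{i+1}(d)\le d^{-2}}\Big\}\le d^{-2}.
\]
Apply the Borel--Cantelli lemma over $d$.
\end{proof}

In the next two subsections, we fix an outcome for which Theorem \ref{thm:depth}, \eqref{eq:crude} and Lemma \ref{lem:comp} hold, and we take $n$ large. Given a constant $R>0$, we put
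\[
d=\ceil{\lg n+R}\qquad\text{and}\qquad x=d-\lg n\in[R,R+1).
\]

\subsection{The height of the tree: upper bound}

\begin{lemma}\label{lem:up}
Almost surely, $\limsup_{n\to\infty}Q(H_n-\lg n)/\log n\le1$.
\end{lemma}
\begin{proof}
Fix $\eps\in(0,1)$, and choose $R$ such that $L(y)-\log16\ge(1-\eps)Q(y)$ for all $y\ge R$. Define
\[
a_0=2\varphi(x),\qquad a_{j+1}=2^{k+1}a_j^k,\qquad B=5\log(2d).
\]
Since $k\ge2$, we have $8a_{j+1}\le(8a_j)^k$. Therefore
\begin{equation}\label{eq:aj}
a_j\le(16\varphi(x))^{k^j}\le e^{-(1-\eps)Q(x+j)}.
\end{equation}
We claim that for $0\le j\le d$,
\begin{equation}\label{eq:ind}
N_i(d+j)\le ia_j+B\qquad\text{for all }i\le n.
\end{equation}
Let $\gamma=1/(4k)$. By \eqref{eq:crude}, $N_i(d)=0$ for $i\le n^\gamma$. For $n^\gamma<i\le n$, Theorem \ref{thm:depth} gives $F_i(d)\le\varphi(d-\lg i)+o(1)\le2\varphi(x)$. This proves \eqref{eq:ind} for $j=0$.

If \eqref{eq:ind} holds for $j$, then for all $i\le n$,
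\begin{equation}\label{eq:Lam}
\Lambda_i(d+j)\le\sum_{n^\gamma<l<i}\Big(a_j+\frac Bl\Big)^k\le2^{k-1}ia_j^k+2^{k-1}B^k\sum_{l>n^\gamma}l^{-k}\le\frac{ia_{j+1}}4+n^{-\gamma/2}.
\end{equation}
By \eqref{eq:NJ} and Lemma \ref{lem:comp},
\[
N_i(d+j+1)\le4\Lambda_i(d+j)+4\log(2d)\le ia_{j+1}+B.
\]
This proves the claim.

Now let $j$ be the smallest integer with $(1-\eps)Q(x+j+1)\ge(1+\eps)\log n$. Then $0\le j=O(\log\log n)$. By \eqref{eq:aj} and \eqref{eq:Lam},
\[
\Lambda_n(d+j)\le n^{-\eps}+n^{-\gamma/2}\le(d+j)^{-2}.
\]
Lemma \ref{lem:comp} gives $J_n(d+j)=0$, and so $H_n\le d+j$. By the minimality of $j$,
\[
Q(H_n-\lg n)\le Q(x+j)<\frac{1+\eps}{1-\eps}\log n.\qedhere
\]
\end{proof}

\subsection{The height of the tree: lower bound}

\begin{lemma}\label{lem:low}
Almost surely, $\liminf_{n\to\infty}Q(H_n+1-\lg n)/\log n\ge1$.
\end{lemma}
\begin{proof}
Fix $\eps\in(0,1)$. As $\log Q$ is uniformly continuous, there is $\delta\in(0,1/2)$ such that $Q(y+2\delta)\le(1+\eps)Q(y)$ for all $y$. Define
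\[
n_j=\floor{(1-\delta2^{-j})n},\qquad b_0=\tfrac14\varphi(x+2\delta),\qquad b_{j+1}=\delta2^{-j-4}b_j^k.
\]
Then
\[
k^{-j}\log\frac1{b_j}\le L(x+2\delta)+\log4+\sum_{i\ge0}k^{-i-1}\log\frac{2^{i+4}}\delta\le(1+2\eps)Q(x),
\]
provided that $R$ is large enough in terms of $\eps$ and $\delta$. In other words, $b_j\ge e^{-(1+2\eps)Q(x+j)}$. Let $j^*$ be the largest integer with $(1+2\eps)Q(x+j^*)\le(1-\eps)\log n$. Then $0\le j^*=O(\log\log n)$, and $nb_j\ge n^\eps$ for $j\le j^*$.

We claim that $N_{n_j}(d+j)\ge nb_j$ for $0\le j\le j^*$. For $j=0$, this follows from Theorem \ref{thm:depth}, because $n_0\ge n/2$ and $\lg n-\lg n_0\le2\delta$. Suppose that it holds for some $j<j^*$. Then $F_i(d+j)\ge b_j$ for $n_j\le i\le n$. Since $n_{j+1}-n_j\ge\delta2^{-j-2}n$, we get
\[
\Lambda_{n_{j+1}}(d+j)\ge\delta2^{-j-2}nb_j^k=4nb_{j+1}.
\]
By \eqref{eq:NJ} and Lemma \ref{lem:comp},
\[
N_{n_{j+1}}(d+j+1)\ge2nb_{j+1}-2\log(d+j)\ge nb_{j+1}.
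\]
This proves the claim, and so $H_n\ge d+j^*$. By the maximality of $j^*$,
\[
Q(H_n+1-\lg n)\ge Q(x+j^*+1)>\frac{1-\eps}{1+2\eps}\log n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
Since $\chi$ is uniformly continuous, $Q^{-1}((1+o(1))\log n)=Q^{-1}(\log n)+o(1)$. Lemmas \ref{lem:up} and \ref{lem:low} thus give $y_n-1-o(1)\le H_n\le y_n+o(1)$ almost surely. As $H_n$ is an integer, the theorem follows.
\end{proof}

\section{The minimum depth}\label{sec:min}

We return to a general $K$ with $\kappa>1/\log2$. The minimum depth $M_n$ is the number of full levels of internal nodes. Define
\[
\alpha_{\min}=\max_{\mu\ge\lambda}\frac{f(\mu)}\mu .
\]

\begin{theorem}\label{thm:min}
If $\kappa>1/\log2$, then $M_n/\lg n\to\alpha_{\min}$ almost surely.
\end{theorem}

\begin{remark}
On $(1,\infty)$, the function $f(\mu)/\mu$ increases up to a point $\mu^*=2.421\ldots$, which does not depend on $\kappa$, and then decreases. For $K=2$ we have $\lambda<\mu^*$, and $M_n\sim0.746\ldots\log n$, exactly twice the value for the \textsc{rbst}. For $K=k\ge3$ we have $\lambda>\mu^*$, and $\alpha_{\min}=1-1/\lambda$.
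\end{remark}

\subsection{The minimum depth: lower bound}
Let $\mu\ge\lambda$, so that $f(\mu)\le\mu-1$. By Lemma \ref{lem:S}, for every $0<b<f(\mu)$,
\[
2^{-\mu M_n}\le S_n(\mu)=O(n^{-b})\quad\text{almost surely.}
\]
Hence $\liminf M_n/\lg n\ge\alpha_{\min}$ almost surely.

\subsection{The minimum depth: upper bound}
We look for a leaf that has typical depth at time $n^s$ and has a very slow line of descent afterwards. We use the following case of a large deviation bound for branching random walks.

\begin{proposition}[{Broutin and Fawzi \cite[Theorem 3.3]{BF12}}]\label{prop:BF}
Attach independent standard exponential weights to the non-root nodes of the infinite binary tree. Let $z>1$ be such that $I(z)=z-1-\log(2z)$ is positive. The probability that some path from the root to depth $j$ has total weight at least $zj$ is $e^{-jI(z)+o(j)}$.
\end{proposition}

Embed the process in continuous time as follows. Each node $v$ of the infinite binary tree receives an independent standard exponential weight $E_v$. While the tree is $T_n$, its leaf $v$ has rate $np_n(v)$, and a leaf is split when the integral of its rate reaches its weight. The jump chain is $(T_n)$. The total rate is $n$, so the time $\tau_n$ at which $T_n$ appears is a sum of independent exponentials with rates $1,\dots,n-1$, and $\tau_n-\log n$ converges almost surely. By \eqref{eq:p}, each node $v$ remains a leaf for a time at least $E_v/\kappa$.

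Let $\mu$ attain the maximum defining $\alpha_{\min}$, and put $\sigma=f(\mu)-\mu f'(\mu)$. Then $\sigma\ge0$, and either $\sigma=0$ or $\mu=\lambda$. For $z_0=2^{\mu-1}$, direct computation gives
\[
\frac{\kappa I(z_0)}{z_0}=\sigma\qquad\text{and}\qquad\frac{\kappa\log2}{z_0}=f'(\mu).
\]
Take $z>z_0$, so that $I(z)>0$, and take $s\in(0,1)$ with $s>(1-s)\kappa I(z)/z$. Set
\[
m=\ceil{n^s}\qquad\text{and}\qquad j=\ceil{\kappa\big((1-s)\log n+1\big)/z}.
\]
Call a leaf of $T_m$ \emph{slow} if the $j$ nodes of some downward path starting at one of its children have total weight at least $zj$. Given the process up to time $\tau_m$, the leaves are slow independently, each with probability $n^{-(1-s)\kappa I(z)/z+o(1)}$ by Proposition \ref{prop:BF}.

By Theorem \ref{thm:depth}, there is a constant $C$ such that, almost surely for large $n$, at least $m/2$ leaves of $T_m$ have depth at most $\lg m+C$. Given that there are so many, the probability that none of them is slow is at most $e^{-n^c}$ for some $c>0$, by the choice of $s$. So, almost surely for large $n$, one of them is slow. The last node of its path is not split before time $\tau_m+zj/\kappa$, which exceeds $\tau_n$ for large $n$. Hence $M_n\le\lg m+C+j$, and
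\[
\limsup_{n\to\infty}\frac{M_n}{\lg n}\le s+(1-s)\frac{\kappa\log2}z\quad\text{almost surely.}
\]
Letting $z\downarrow z_0$ and $s\downarrow\sigma/(1+\sigma)$, the right side tends to $(\sigma+f'(\mu))/(1+\sigma)$. If $\sigma=0$, this equals $f'(\mu)=f(\mu)/\mu$. If $\mu=\lambda$, then \eqref{eq:lambda} gives
\[
1+\sigma=\lambda(1-f'(\lambda))\qquad\text{and}\qquad\sigma+f'(\lambda)=(\lambda-1)(1-f'(\lambda)),
\]
so the ratio is $f(\lambda)/\lambda$. In both cases it is $\alpha_{\min}$, which proves Theorem \ref{thm:min}.\qed

\section{Choosing among random keys}\label{sec:keys}

We now draw, at each step, $k\ge2$ independent uniform keys in $[0,1]$. We insert the one that would get the smallest depth, with ties going to the first, and discard the others. Let $\wt T_n$ be the resulting tree with $n$ leaves, and let $\wt H_n$ be its height. Each leaf corresponds to an interval between consecutive keys, and is drawn with probability equal to the length of this interval. A short interval is rarely drawn, however shallow it is, and the height has a different constant.

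\begin{theorem}\label{thm:keys}
For $k\ge2$, almost surely,
\[
\lim_{n\to\infty}\frac{\wt H_n}{\log n}=c_k,\qquad\text{where}\quad\frac1{c_k}=(k-1)\log\frac{2k-1}{2k-2}.
\]
In particular, $c_2=1/\log(3/2)=2.466\ldots$, and $c_k\to2$ as $k\to\infty$.
\end{theorem}

\begin{proof}
Given the past and the selected leaf, the inserted key is uniform in the interval of that leaf. We can therefore generate in advance the lengths $\ell_v$ of all nodes of the infinite binary tree: the root has length $1$, and each length is divided between the two children in independent uniform proportions. Let $m_n(d)$ be the total length of the leaves of $\wt T_n$ with depth at least $d$. It is non-decreasing in $n$, and it is also the total length of the internal nodes of depth $d-1$. Given all lengths and the past, a leaf $v$ of $\wt T_n$ is split with a probability $\wt p_n(v)$ that satisfies
\begin{equation}\label{eq:pk}
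\ell_v\,m_n(|v|)^{k-1}\le\wt p_n(v)\le k\,\ell_v\,m_n(|v|)^{k-1}.
\end{equation}

\emph{Upper bound.} Let $\delta\in(0,1]$ and $|v|=d$. By \eqref{eq:pk} and the monotonicity of $m_n(d)$, the probability, given the lengths, that $v$ is internal in $\wt T_n$ and $m_n(d)\le\delta$ is at most
\[
\min\{1,kn\ell_v\delta^{k-1}\}\le\delta(kn\ell_v)^{1/(k-1)}.
\]
Multiply by $\ell_v$, sum over all nodes of depth $d$, and take expected values. A uniform variable has moment $(k-1)/(2k-1)$ of order $k/(k-1)$, so
\[
\ex{m_n(d+1)\ind{m_n(d)\le\delta}}\le\delta(kn)^{1/(k-1)}\Big(\frac{2k-2}{2k-1}\Big)^d.
\]
Fix $\eps\in(0,1)$, and let $\eta=\eps/(2k-2)$ and $d_0=\ceil{(1+\eps)c_k\log n}$. For $d\ge d_0$, the right side is at most $C\delta n^{-2\eta}$. By Markov's inequality,
\[
\pr{m_n(d)\le\delta,\ m_n(d+1)>\delta n^{-\eta}}\le Cn^{-\eta}.
\]
Apply this with $d=d_0+i$ and $\delta=n^{-i\eta}$ for $0\le i<j=\ceil{1/\eta}$. We find that $m_n(d_0+j)\le1/n$ with probability $1-O(n^{-\eta})$. As long as $m_i(d_0+j)\le1/n$, step $i$ splits a leaf of depth at least $d_0+j$ with probability at most $n^{-k}$. Hence
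\[
\pr{\wt H_n>d_0+j}=O(n^{-\eta})+n^{1-k}.
\]
The Borel--Cantelli lemma along the powers of two, and the monotonicity of $\wt H_n$, give $\limsup\wt H_n/\log n\le c_k$ almost surely.

\emph{Lower bound.} Let $a=(k-1)/(2k-1)\in[1/3,1/2)$, and let $\mathcal{A}_d$ be the set of nodes of depth $d$ with $\ell_v\ge e^{-ad}$. Biggins's theorem \cite{Big77} for the branching random walk $-\log\ell_v$ states that, almost surely,
\[
|\mathcal{A}_d|^{1/d}\to\inf_{t\ge0}\frac{2e^{ta}}{1+t}=2ae^{1-a},
\]
provided that this limit exceeds $1$, which is the case here. Condition on lengths for which this holds, and put
\[
q_d=e^{-ad}\big(|\mathcal{A}_d|e^{-ad}\big)^{k-1}=(2a)^{(k-1)d}e^{o(d)}=e^{-d/c_k+o(d)}.
\]
Let $j<d$, and suppose that all ancestors of $\mathcal{A}_d$ at depth $j$ are present in the current tree. Each has length at least $e^{-ad}$, and their total length is at least $|\mathcal{A}_d|e^{-ad}$. By \eqref{eq:pk}, each of them, as long as it is a leaf, is split with probability at least $q_d$ at every step. After $\ceil{2d/q_d}$ further steps, all of them are split, except with probability at most $2^de^{-2d}$.

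Repeating this for $j=0,\dots,d-1$, we see that the height is at least $d$ after $d\ceil{2d/q_d}=e^{d/c_k+o(d)}$ steps, except with probability at most $d2^de^{-2d}$. This is summable in $d$, so $\liminf\wt H_n/\log n\ge c_k$ almost surely.
\end{proof}

Table \ref{tab:values} compares the constants. Its first row is the classical \textsc{rbst}.

\begin{table}[h]
\caption{Approximate values of $\lambda$ and of the limits}\label{tab:values}
\begin{tabular}{|c|c|ccc|c|}
\hline
$k$&$\lambda$&$M_n/\log n$&$\Dbar_n/\log n$&$H_n/\log n$&$\wt H_n/\log n$\\
\hline
1&--&0.373&2&4.311&4.311\\
2&2&0.747&1.443&1.443&2.466\\
3&3.452&1.025&1.443&1.443&2.241\\
4&4.690&1.135&1.443&1.443&2.162\\
5&5.823&1.195&1.443&1.443&2.123\\
\hline
\end{tabular}
\end{table}

\section{Concluding remarks}

Theorem \ref{thm:depth} leaves open the critical case $\kappa=1/\log2$, as well as the exact constant for $1<\kappa<1/\log2$. In the latter range, our proof gives
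\[
\liminf_{n\to\infty}\frac{\Dbar_n}{\lg n}\ge\max_{0<\mu<1}\frac{1+f(\mu)}\mu ,
\]
and we expect this bound to be sharp. By analogy with the Burgers--FKPP equation \cite{AHR21}, we also expect corrections of order $\log\log n$ to the average depth at and below the threshold. We have not proved either statement.

For the choice among keys, the second-order term of the height is unknown. The other rule proposed in \cite{DFF12}, which compares the arrival times of the two possible parents, is not covered by our results.

\appendix
\section{Properties of $\varphi$ and $Q$}

Equation \eqref{eq:W} is a fixed point equation for the smoothing transform; see Durrett and Liggett \cite{DL83}. We solve it by the contraction argument of R\"osler \cite{Ros92}.

\begin{proposition}\label{prop:wave}
Let $\kappa>1/\log2$. There is a unique law on $[0,\infty)$ with finite variance that satisfies \eqref{eq:W} and \eqref{eq:norm}. It has no atom at $0$, and the following hold.
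\begin{enumerate}[\textup{(}i\textup{)}]
\item The function $\varphi$ is smooth, decreases strictly from $1$ to $0$, and satisfies
\begin{equation}\label{eq:fix}
\varphi(x)=\ex{g(\varphi(x-U))}.
\end{equation}
\item We have $\Gamma(x)\le C2^{\lambda x}$ and $0\le\Gamma'\le\lambda\Gamma$, and $\varphi(x)$ decays at least exponentially as $x\to+\infty$.
\item The function $u$ of \eqref{eq:udef} satisfies \eqref{eq:u}, $u(x)\le C2^{(\lambda-1)x}$ and $1-2^{-x}\le u(x)\le1$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:lambda}, $\kappa\,\ex{2^{-\lambda U}}=f(\lambda)/(\lambda-1)=1$. Fix $w>0$, and consider the laws on $[0,\infty)$ with mean $w$ and finite variance. They form a complete space for the quadratic Wasserstein distance, and the right side of \eqref{eq:W} maps this space to itself. If $(W_i,W_i')$ are independent copies of a coupling of two such laws, then
\[
\mathbf{E}\Big\{\Big(2^{-\lambda U}\sum_{i=1}^K(W_i-W_i')\Big)^2\Big\}=\kappa\,\ex{2^{-2\lambda U}}\ex{(W_1-W_1')^2}.
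\]
Since $\kappa\,\ex{2^{-2\lambda U}}<1$, there is a unique fixed point, and changing $w$ rescales it. The number $\pr{W=0}$ is less than $1$ and is a fixed point of $g$. As $g(s)<s$ on $(0,1)$, it is $0$.

We have $\Gamma(x)\le w2^{\lambda x}$, so the integral in \eqref{eq:norm} is finite. It is proportional to $w^{1/\lambda}$, so exactly one value of $w$ satisfies \eqref{eq:norm}.

Part (i) follows from \eqref{eq:phi} and \eqref{eq:W}. The bound on $\Gamma'$ follows from $te^{-t}\le1-e^{-t}$. When $\varphi(x)\le1/2$, equation \eqref{eq:fix} and the convexity of $g$ give $\varphi(x+1)\le g(\varphi(x))\le2g(1/2)\varphi(x)$, and $2g(1/2)<1$. This proves (ii).

For (iii), rewrite \eqref{eq:fix} as
\[
\Gamma(x)=\ex{h(\Gamma(x-U))}=\log2\int_{x-1}^x2^{x-y}h(\Gamma(y))\,dy,
\]
which is the identity in \eqref{eq:u}. Integrating that identity over $\R$ and using \eqref{eq:norm} gives $u(+\infty)=1$. The remaining bounds follow from $h(s)\le\min\{1,\kappa s\}$.
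\end{proof}

The next result is a tail estimate of the kind known for branching processes in the B\"ottcher case; see Biggins and Bingham \cite{BB93}.

\begin{proposition}\label{prop:Q}
Let $K=k\ge2$. The limit $Q$ in \eqref{eq:Q} exists and is a continuous, strictly increasing bijection from $\R$ to $(0,\infty)$. Moreover, $Q(x+1)=kQ(x)$, $L\le Q$, and $L(x)/Q(x)\to1$ as $x\to\infty$.
\end{proposition}
\begin{proof}
Let $Q_j(x)=k^{-j}L(x+j)$. For $0<\eps\le1$, we have $\pr{U\ge1-\eps}=2-2^{1-\eps}\ge\eps$. So \eqref{eq:fix} gives
\[
\eps\,\varphi(x+\eps)^k\le\varphi(x+1)\le\varphi(x)^k.
\]
The right inequality shows that $Q_j(x)$ is non-decreasing in $j$. The left one, with $\eps=2^{-j}$, gives $Q_j(x)\le Q_{j-1}(x+2^{-j})+jk^{-j}\log2$. Iterating,
\[
Q_j(x)\le L(x+1)+\log2\sum_{i\ge1}ik^{-i}<\infty.
\]
Thus $Q$ exists, $Q\ge L>0$ and $Q(x+1)=kQ(x)$.

The logarithm of a Laplace transform is convex. Hence each $Q_j$, and therefore $Q$, is a non-decreasing concave function of the variable $2^{\lambda x}\in(0,\infty)$. A finite concave function is continuous on an open interval. If it is also non-decreasing and unbounded on $(0,\infty)$, it is strictly increasing. Together with $Q(x+1)=kQ(x)$, this shows that $Q$ is a bijection onto $(0,\infty)$. Finally, by Dini's theorem, $L(x+j)/Q(x+j)=Q_j(x)/Q(x)$ tends to $1$ uniformly for $x\in[0,1]$.
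\end{proof}

\begin{thebibliography}{99}

\bibitem{AHR21} J.~An, C.~Henderson and L.~Ryzhik. Pushed, pulled and pushmi-pullyu fronts of the Burgers-FKPP equation. arXiv:2108.07861, 2021.

\bibitem{ABKU99} Y.~Azar, A.~Z. Broder, A.~R. Karlin and E.~Upfal. Balanced allocations. \emph{SIAM J. Comput.}, 29:180--200, 1999.

\bibitem{Big77} J.~D. Biggins. Chernoff's theorem in the branching random walk. \emph{J. Appl. Probab.}, 14:630--636, 1977.

\bibitem{BB93} J.~D. Biggins and N.~H. Bingham. Large deviations in the supercritical branching process. \emph{Adv. Appl. Probab.}, 25:757--772, 1993.

\bibitem{BF12} N.~Broutin and O.~Fawzi. Longest path distance in random circuits. \emph{Combin. Probab. Comput.}, 21:856--881, 2012. arXiv:1101.5547.

\bibitem{Dev86} L.~Devroye. A note on the height of binary search trees. \emph{J. ACM}, 33:489--498, 1986.

\bibitem{Dev87} L.~Devroye. Branching processes in the analysis of the heights of trees. \emph{Acta Inform.}, 24:277--298, 1987.

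\bibitem{DFF12} L.~Devroye, O.~Fawzi and N.~Fraiman. Depth properties of scaled attachment random recursive trees. \emph{Random Structures Algorithms}, 41:66--98, 2012.

\bibitem{DJ11} L.~Devroye and S.~Janson. Long and short paths in uniform random recursive dags. \emph{Ark. Mat.}, 49:61--77, 2011.

\bibitem{DLPS09} L.~Devroye, G.~Lugosi, G.~Park and W.~Szpankowski. Multiple choice tries and distributed hash tables. \emph{Random Structures Algorithms}, 34:337--367, 2009.

\bibitem{Drm03} M.~Drmota. An analytic approach to the height of binary search trees II. \emph{J. ACM}, 50:333--374, 2003.

\bibitem{DKM07} R.~M. D'Souza, P.~L. Krapivsky and C.~Moore. The power of choice in growing trees. \emph{Eur. Phys. J. B}, 59:535--543, 2007.

\bibitem{DL83} R.~Durrett and T.~M. Liggett. Fixed points of the smoothing transformation. \emph{Z. Wahrsch. Verw. Gebiete}, 64:275--301, 1983.

\bibitem{KM05} K.~Kenthapadi and G.~S. Manku. Decentralized algorithms using both local and random probes for P2P load balancing. In \emph{Proc. 17th ACM Symposium on Parallelism in Algorithms and Architectures}, 2005.

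\bibitem{Mah10} H.~M. Mahmoud. The power of choice in the construction of recursive trees. \emph{Methodol. Comput. Appl. Probab.}, 12:763--773, 2010.

\bibitem{MP16} P.~Maillard and E.~Paquette. Choices and intervals. \emph{Israel J. Math.}, 212:337--384, 2016.

\bibitem{PTW15} Y.~Peres, K.~Talwar and U.~Wieder. Graphical balanced allocations and the $(1+\beta)$-choice process. \emph{Random Structures Algorithms}, 47:760--775, 2015.

\bibitem{Pit84} B.~Pittel. On growing random binary trees. \emph{J. Math. Anal. Appl.}, 103:461--480, 1984.

\bibitem{Ree03} B.~Reed. The height of a random binary search tree. \emph{J. ACM}, 50:306--332, 2003.

\bibitem{Ros92} U.~R\"osler. A fixed point theorem for distributions. \emph{Stochastic Process. Appl.}, 42:195--214, 1992.

\end{thebibliography}

\end{document}
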